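\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Nab}{N_{\rm ab}}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\begin{document}
\title{Moderate prime ideal races for arbitrary Galois groups}
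\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailleul and Hayani gave an explicit formula for the bias in a race between $r$ Frobenius classes. They used it to characterize the families of abelian extensions of $\Q$ whose $r$-way races are moderate, that is, have densities tending to $1/r!$. Under the same hypotheses on zeros, we give the characterization for all Galois groups and all $r\ge2$.

For $r\ge3$ a moderate family must be eventually abelian. Every non-abelian extension has a three-way race of density at most $1/8+o(1)$ as the discriminant grows, and at most $\frac1{2\pi}\arccos\frac34+o(1)$ as the degree grows. Both constants are optimal. Outside two explicit classes of groups, some three-way density even tends to $0$. We also find the optimal error term in the explicit formula for fixed $r$. It does not involve the least eigenvalue of the covariance matrix.
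\end{abstract}
\maketitle

\section{Introduction}

Prime number races go back to Chebyshev's remark of 1853 that the primes $\equiv3\pmod 4$ tend to outnumber the primes $\equiv1\pmod4$. Assuming the Generalized Riemann Hypothesis and the linear independence of the zeros, Rubinstein and Sarnak~\cite{RS} showed that each ordering of $r$ counting functions $\pi(x;q,a)$ holds on a set having a logarithmic density, and that these densities tend to $1/r!$ as $q\to\infty$. The speed of convergence was found by Fiorilli and Martin~\cite{FiM} for $r=2$ and by Lamzouri~\cite{Lam} for $r\ge3$.

Ng~\cite{Ng} carried this theory over to a Galois extension $L/\Q$ with group $G$. Let $\mathcal A_r(G)$ be the set of $r$-tuples of pairwise non-conjugate elements of $G$. For such a tuple, with conjugacy classes $C_1,\dots,C_r$, let $\delta_L(a_1,\dots,a_r)$ be the logarithmic density of the set of $x\geq 2$ with
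\[
\frac{\pi(x;C_1)}{|C_1|}<\dots<\frac{\pi(x;C_r)}{|C_r|},
\]
where $\pi(x;C)$ counts the unramified primes up to $x$ with Frobenius class $C$. This density exists under the hypotheses $\mathsf{GRH}$, $\mathsf{AC}$ and $\mathsf{LI}^-$ of \S\,\ref{sec:hyp}. \emph{We assume these three hypotheses for every extension in this paper.} Two-way races were studied by Fiorilli and Jouve~\cite{FJ}, who related the bias to the ratio $B$ of the mean to the standard deviation of the limiting distribution, and also by Bailleul~\cite{Bail} and Hayani~\cite{Hay}.

Races with more competitors were taken up by Bailleul and Hayani~\cite{BH}. They approximated $\delta_L$ by a Gaussian distribution function and introduced the following notions.

\begin{defi}
A \emph{family} is a sequence $(L_n)$ of Galois extensions of $\Q$, with groups $G_n$, whose absolute discriminants $d_{L_n}$ tend to infinity. Suppose that each $G_n$ has at least $r$ classes. The family is \emph{uniformly $r$-moderate} if
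\[
\max_{(a_1,\dots,a_r)\in\mathcal A_r(G_n)}\Bigl|\delta_{L_n}(a_1,\dots,a_r)-\frac1{r!}\Bigr|\longrightarrow0 .
\]
An increasing family is \emph{pointwise $r$-moderate} if, for every $n_0$, this holds with the maximum restricted to lifts of tuples in $\mathcal A_r(G_{n_0})$.
\end{defi}

The main application in~\cite{BH} characterizes the moderate \emph{abelian} families, assuming also that $\zeta_{L_n}(\frac12)\ne0$. Our purpose is to treat all Galois groups. We first show that the value $1/8$ separates the non-abelian case from the $2$-moderate abelian case. Put
\[
\dmin(L):=\min_{(a,b,c)\in\mathcal A_3(G)}\delta_L(a,b,c).
\]

\begin{thma}
\begin{enumerate}
\item For non-abelian Galois extensions $L/\Q$ we have
\begin{align*}
\dmin(L)&\le\tfrac18+o(1)&&(d_L\to\infty),\\
\dmin(L)&\le\tfrac1{2\pi}\arccos\tfrac34+o(1)=0.1150\ldots+o(1)&&([L:\Q]\to\infty).
\end{align*}
\item In a uniformly $2$-moderate abelian family, all three-way densities lie in the interval $[\frac18-o(1),\frac14+o(1)]$.
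\end{enumerate}
\end{thma}

All four constants are attained by explicit families (\S\,\ref{sec:examples}), granted the expected non-vanishing of their zeta functions at $\frac12$. Part (2) raises the lower endpoint $0.1150\ldots$ of \cite[Theorem D]{BH}. Part (1) is the key to the following classification, in which $r(G)=\#\{x\in G:x^2=1\}$ and $A(\chi)$ is the Artin conductor.

\begin{thmb}
Let $(L_n)$ be any family.
\begin{enumerate}
\item It is uniformly $2$-moderate if and only if the ratios $B(t_{a,b})$ defined in \S\,\ref{sec:hyp} tend to $0$, uniformly for $(a,b)\in\mathcal A_2(G_n)$.
\item For $r\ge3$, it is uniformly $r$-moderate if and only if
\begin{itemize}
\item[(i)] $G_n$ is abelian for all large $n$;
\item[(ii)] $r(G_n)+\ord_{s=1/2}\,\zeta_{L_n}(s)=o\bigl(\sqrt{\log d_{L_n}}\bigr)$;
\item[(iii)] $\max_{a,b\ne1}\bigl|\sum_{\chi\in\Irr(G_n)}(\chi(a)-\chi(b))\log A(\chi)\bigr|=o(\log d_{L_n})$.
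\end{itemize}
\item If it is increasing and $r\ge3$, it is pointwise $r$-moderate if and only if {\rm(i)} and {\rm(ii)} hold.
\end{enumerate}
\end{thmb}

Thus $r$-moderacy is independent of $r\ge3$ for all Galois groups. For abelian families without central zeros, these are the criteria of \cite[Theorems 2.6 and 2.7]{BH}. For most groups moderacy fails in a much stronger way.

\begin{thmc}
For every $\ve>0$ there is a $C(\ve)$ with the following property. If $\dmin(L)\ge\ve$, then either $[G:Z(G)]\le C(\ve)$, or $G\simeq H\rtimes\Z/2\Z$, where $H$ is abelian of odd order and $\Z/2\Z$ acts by inversion.
\end{thmc}

The examples of \S\,\ref{sec:examples} show that neither alternative can be dropped. For fixed $r\ge4$, Theorem~A gives an $r$-way density at most $(\frac34+o(1))/r!$ in every non-abelian extension with at least $r$ classes. We do not determine the best constant in that case.

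The proofs have two ingredients.
\begin{enumerate}
\item \emph{A sharp explicit formula.} The error term of \cite[Theorem 2.1]{BH} grows as the covariance matrix degenerates, and for non-abelian groups this can happen with three competitors. Theorem~\ref{thm:EF} removes that dependence and has an optimal error term. It turns three-way densities into angles of Euclidean triangles.
\item \emph{A small angle at the identity.} The root discriminant cannot decrease in an extension. This forces the non-linear characters to carry a definite share of the variance, and they push the identity away from the other classes. Averaging over suitable cosets then gives a triangle with a small angle.
\end{enumerate}

In \S\,\ref{sec:frame} we state the hypotheses and the explicit formula. In \S\,\ref{sec:tools} we collect estimates for conductors and zeros. The explicit formula is proved in \S\,\ref{sec:EF}, and Theorems A, B and C in \S\S\,\ref{sec:three}, \ref{sec:mod} and \ref{sec:extreme}.

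\section*{Notation}
\begin{itemize}
\item $G'$ is the derived subgroup of $G\neq 1$, and $C_G(g)$ is the centralizer of $g$. The number of square roots of $g$ is $r_G(g)$.
\item The letter $\chi$ denotes an irreducible character of $G$, and $\widehat t(\chi)=\langle t,\chi\rangle=|G|^{-1}\sum_gt(g)\overline{\chi(g)}$.
\item $\rd_L=d_L^{1/|G|}$ is the root discriminant. For any character $\psi$, put $\ell(\psi)=\log A(\psi)+\psi(1)$.
\item $m_\chi$ is the order of $L(s,\chi)$ at $\frac12$, and $\gamma_\chi$ runs over the ordinates of its non-trivial zeros. We set $w_\chi=\sum_{\gamma_\chi\ne0}(\frac14+\gamma_\chi^2)^{-1}$ for $\chi\ne1$, and $w_1=0$.
\item $N_j=N_j(L)=\sum_\chi\chi(1)^jw_\chi$ for $j=0,1,2$, and $\Nab=\sum_{\chi(1)=1}w_\chi$.
\item If $a,b$ have distinct classes $C_a,C_b$, then $t_{a,b}=\frac{|G|}{|C_a|}\mathbf 1_{C_a}-\frac{|G|}{|C_b|}\mathbf 1_{C_b}$. Thus $\widehat{t_{a,b}}(\chi)=\overline{\chi(a)-\chi(b)}$.
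\end{itemize}
Implied constants are absolute unless we say otherwise.

\section{Framework and statement of the explicit formula}\label{sec:frame}

\subsection{Analytic hypotheses and limiting distributions}\label{sec:hyp}
Our hypotheses are those of \cite[Theorem 2.1]{BH}.
\begin{itemize}
\item $\mathsf{GRH}$: the non-trivial zeros of each $L(s,\chi)$ have real part $\frac12$.
\item $\mathsf{AC}$: $L(s,\chi)$ is entire for $\chi\ne1$.
\item $\mathsf{LI}^-$: the multiset of all $\gamma_\chi>0$ with $\chi\ne1$ is linearly independent over $\Q$.
\end{itemize}
Let $\bt=(t_1,\dots,t_r)$ consist of linearly independent real class functions with $\langle t_i,1\rangle=0$. Put $\pi(x;t)=\sum_Ct(C)\pi(x;C)$, and let $\mathcal P_\bt$ be the set of $x\geq 2$ with $\pi(x;t_i)<0$ for all $i$. A race between $a_1,\dots,a_{r+1}$ corresponds to $t_i=t_{a_i,a_{i+1}}$.

By \cite[Chapter 5]{Ng} (see also \cite{RS,FJ}), the vector $(x^{-1/2}\log x\cdot\pi(x;t_i))_i$ has a limiting logarithmic distribution. It is the law of $(X(t_i))_i$, where
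\begin{equation}\label{model}
X(t)=E(t)+\sum_{\chi\ne1}\sum_{\gamma_\chi>0}\frac{2\Re\bigl(\widehat t(\chi)Z_{\gamma_\chi}\bigr)}{\sqrt{\frac14+\gamma_\chi^2}},\qquad
E(t)=-\langle t,r_G\rangle-2\sum_{\chi\ne1}m_\chi\widehat t(\chi),
\end{equation}
and the $Z_{\gamma_\chi}$ are independent and uniform on the unit circle. The $X(t_i)$ have no atoms, so $\delta(\mathcal P_\bt)=\PP(X(t_i)\le0\text{ for all }i)$.

The variance of $X(t)$ is $V(t)=\sum_\chi w_\chi|\widehat t(\chi)|^2$, and we put $B(t)=E(t)/\sqrt{V(t)}$. The correlation matrix $\Delta=(\rho_{ij})$ of the $X(t_i)$ is positive definite, since $w_\chi>0$ for $\chi\neq1$. Let $F_r(\,\cdot\,;\Delta)$ be the distribution function of a centered Gaussian vector with covariance $\Delta$.

\subsection{Explicit formula and its optimality}
Define
\[
\eta=\max_{i}\max_\chi\frac{|\widehat{t_i}(\chi)|}{\sqrt{V(t_i)}},\qquad
\sigma=\min_{i\ne j}\sqrt{1-\rho_{ij}^2}\quad(\sigma=1\text{ if }r=1).
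\]

\begin{thm}[Explicit formula]\label{thm:EF}
With an absolute implied constant,
\[
\delta(\mathcal P_\bt)=F_r\bigl(-B(t_1),\dots,-B(t_r);\Delta\bigr)+O\Bigl(\min\Bigl(r^2\eta,\ \frac{r^3\eta^2}{\sigma}\Bigr)\Bigr).
\]
\end{thm}

The error term in \cite[Theorem 2.1]{BH} is $O_r\bigl((\eta_*+\eta_*^{4r})\lambda^{-r}\bigr)$, where $\eta_*\ge\eta$ and $\lambda\le1$ is the least eigenvalue of $\Delta$. For $r=1$, compare \cite[Theorem 5.10]{FJ} and, for cyclotomic fields, the asymptotic series of~\cite{FiM}.

Normal approximation with degenerate covariance was studied by Fang, Koike, Liu and Zhao~\cite{FKLZ}. Chernozhukov, Chetverikov, Kato and Koike~\cite{CCKK} recently gave first-order bounds for general independent sums, with no covariance condition and a much better dependence on the dimension. So we do not claim the bound $O_r(\eta)$ as a new probabilistic fact. The bound $O_r(\eta^2/\sigma)$ uses a special feature of \eqref{model}: each character occurs with many zeros of comparable weight.

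\begin{cor}\label{cor:ab}
If $L/\Q$ is abelian, the error is $O(1/\log d_L)$ in every race with two or three competitors, and $O(r^2/\sqrt{\log d_L})$ in every race with $r$ competitors.
\end{cor}

The dependence on $\eta$ and $\sigma$ cannot be improved, even for abelian races.

\begin{prop}\label{prop:opt}
There is an absolute constant $C$ with the following property. Let $p,q\equiv1\pmod4$ be primes with $C\le\log q\le C^{-1}\log p$. Let $L=\Q(\sqrt p,\sqrt q)$, and suppose that $\zeta_L(\frac12)\ne0$. Then $L$ has a four-way race with $\eta\asymp(\log p)^{-1/2}$ and $\sigma\asymp(\log q/\log p)^{1/2}$ for which the error in Theorem~\ref{thm:EF} is $\asymp\eta^2/\sigma$. In particular, for fixed $q$ it is $\asymp_q\eta$.
\end{prop}

\section{Number theoretic tools}\label{sec:tools}

\subsection{Artin conductors}
For $h\in G\setminus\{1\}$ put
\[
u(h)=-\frac1{\log d_L}\sum_\chi\chi(h)\log A(\chi).
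\]
For abelian $G$, the positivity and total mass of $u$ appear in \cite[\S\,3.1]{BH}.

\begin{lem}\label{lem:u}
The function $u$ is a probability measure on $G\setminus\{1\}$, invariant under inversion. For every character $\psi$ and every normal subgroup $M$,
\begin{equation}\label{cond}
\log A(\psi)=\log\rd_L\sum_{h\ne1}u(h)\bigl(\psi(1)-\Re\psi(h)\bigr),\qquad
\sum_{h\notin M}u(h)=\frac{\log\rd_{L^M}}{\log\rd_L}.
\end{equation}
\end{lem}

\begin{proof}
The exponent of $p$ in $A(\psi)$ is $|G_0|^{-1}\sum_{i\ge0}\sum_{h\in G_i}(\psi(1)-\psi(h))$, where the $G_i$ are the ramification groups at a prime above $p$ \cite[Chapter VI]{Serre}. Average over the primes above $p$, multiply by $\log p$ and sum. This gives $\log A(\psi)=\sum_{h\ne1}\nu(h)(\psi(1)-\psi(h))$ for a class function $\nu\ge0$ invariant under inversion. The regular character gives $\sum\nu(h)=\log\rd_L$, and the orthogonality relations give $\nu=u\log\rd_L$. For the last identity, take the regular character of $G/M$.
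\end{proof}

\subsection{Sums over zeros}
Estimates of the following kind are standard; compare \cite[\S\,4]{FJ} and \cite[\S\,3.1]{BH}. We give proofs because we make no assumption on central zeros.

\begin{lem}\label{lem:w}
Let $\chi\ne1$.
\begin{enumerate}
\item There is an absolute $T_0$ such that, for $T\ge T_0$, there are $\gg T\ell(\chi)$ zeros with $1<|\gamma_\chi|\le T$. Moreover $w_\chi\asymp\ell(\chi)$.
\item For every $\ve>0$ we have $|w_\chi-\log A(\chi)|\le\ve\log A(\chi)+O_\ve(\chi(1))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 5.8]{IK}, for $T\ge1$ the number of zeros with $|\gamma_\chi|\le T$ is
\[
\frac T\pi\Bigl(\log A(\chi)+\chi(1)\log\frac T{2\pi e}\Bigr)+O\bigl(\ell(\chi)\log(T+4)\bigr).
\]
This gives (1), using partial summation for the upper bound.

For (2) it now suffices to show that $w_\chi\sim\log A(\chi)$ along any sequence with $\log A(\chi)/\chi(1)\to\infty$. The functions
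\[
f_\chi(s)=\frac2{\log A(\chi)}\sum_{\gamma_\chi}\Re\frac1{s-\frac12-i\gamma_\chi}
\]
are positive and harmonic for $\Re s>\frac12$. For $\Re s>1$, the Hadamard factorization \cite[Theorem 5.6]{IK} and the Euler product give $f_\chi(s)=1+O_s(\chi(1)/\log A(\chi))$. By Harnack's compactness theorem and unique continuation, $f_\chi\to1$ throughout $\Re s>\frac12$. Since $f_\chi(\frac12+a)\ge2m_\chi/(a\log A(\chi))$ for every $a>0$, we get $m_\chi=o(\log A(\chi))$. Finally, $f_\chi(1)=(w_\chi+4m_\chi)/\log A(\chi)$.
\end{proof}

By the conductor--discriminant formula and \eqref{cond}, it follows that
\begin{equation}\label{size}
N_2\ge N_1\asymp\log d_L+|G|,\qquad w_\chi\ll\chi(1)N_1/|G|.
\end{equation}
Likewise $N_1\sim\log d_L$ as $\rd_L\to\infty$.

\begin{lem}\label{lem:var}
Let $d_L\to\infty$.
\begin{enumerate}
\item If $G$ is abelian, then $\rd_L\to\infty$ and $V(t_{a,b})=2(1+u(ab^{-1})+o(1))\log d_L$, uniformly for $a\ne b$.
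\item Fix $k\ge2$. If $M\subset G'$ is normal in $G$ and $[G':M]\ge k$, then
\[
\sum_{\chi\in\Irr(G/M),\ \chi(1)>1}\chi(1)w_\chi\ge(k-1)\Nab-o(N_2).
\]
\item For every $G$ and every $b\ne1$ we have $V(t_{1,b})\gg\log d_L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The mean of $\log A(\chi)$ is $\log\rd_L$. Hence at least half of the $\chi$ are primitive Dirichlet characters of conductor at most $\rd_L^2$. So $|G|\le2\,\rd_L^4$, and $\rd_L\to\infty$. By Lemma~\ref{lem:w}(2) we may then replace $w_\chi$ by $\log A(\chi)$ in $V(t_{a,b})$, at a cost of $o(\log d_L)$.

(2) Let $F=L^M$ and $F_0=L^{G'}$. The sum is $N_1(F)-N_1(F_0)$, and $N_1(F_0)=\Nab\le N_2$. We may pass to a subsequence. If $d_{F_0}$ is bounded, then $\Nab=O(1)=o(N_2)$ and there is nothing to prove. If $d_{F_0}\to\infty$, then $\rd_F\ge\rd_{F_0}\to\infty$, so that $N_1(F)\sim\log d_F\ge k\log d_{F_0}\sim k\Nab$.

(3) We have $\sum_\chi(\chi(1)-\chi(b))\log A(\chi)=(1+u(b))\log d_L$ and $\sum_\chi\log A(\chi)\le\log d_L$. Apply the Cauchy--Schwarz inequality and $w_\chi\gg\log A(\chi)$.
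\end{proof}

\section{Explicit formulas for logarithmic densities}\label{sec:EF}

We use Lindeberg's replacement method. The zeros are split into five blocks. While one block is being replaced by a Gaussian, the other four provide the smoothing.

\subsection{Preliminary results}
Let $Y_i=(X(t_i)-E(t_i))/\sqrt{V(t_i)}$. Choose a set $\mathcal X$ of representatives of the non-trivial characters up to complex conjugation. For $\chi\in\mathcal X$, list the positive ordinates belonging to the characters in the set $\{\chi,\overline\chi\}$ as $\gamma_1\le\gamma_2\le\cdots$. Put
\[
b_k=2(\tfrac14+\gamma_k^2)^{-1/2},\qquad s_\chi^2=\sum_kb_k^2,\qquad\omega_{\chi,k}=b_k/s_\chi .
\]
Define $T_\chi:\C=\R^2\to\R^r$ by $(T_\chi z)_i=s_\chi\Re(\widehat{t_i}(\chi)z)/\sqrt{V(t_i)}$. Since $\widehat{t_i}(\overline\chi)=\overline{\widehat{t_i}(\chi)}$, we can write
\begin{equation}\label{Y}
Y=\sum_{\chi\in\mathcal X}\sum_{k\ge1}\omega_{\chi,k}T_\chi Z_{\chi,k},\qquad
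\sum_{\chi\in\mathcal X}T_\chi T_\chi^*=2\Delta,\qquad
\|\omega_{\chi,k}T_\chi z\|_\infty\le4\eta|z|,
\end{equation}
with independent $Z_{\chi,k}$ uniform on the circle.

The $b_k$ are non-increasing, and $1/k\ll b_k\le4$ by Lemma~\ref{lem:w}(1). Hence, for every residue class $j$ modulo any $q\geq1$,
\begin{equation}\label{classes}
\sum_{k\equiv j\,(q)}\omega_{\chi,k}^2\ge\frac1q\sum_{k\ge q}\omega_{\chi,k}^2\gg_q1 .
\end{equation}
For $1\le j\le5$ set
\[
W_{\chi,j}=\sum_{k\equiv j\,(5)}\omega_{\chi,k}Z_{\chi,k},\qquad U_j=\sum_{\chi\in\mathcal X}T_\chi W_{\chi,j}.
\]
A prime will mean that the $Z_{\chi,k}$ are replaced by new independent standard complex Gaussians $Z'_{\chi,k}$, with $\EE|Z'_{\chi,k}|^2=1$. Thus $Y=\sum U_j$, and $Y'=\sum U'_j$ is Gaussian with covariance $\Delta$. We call the $U_j$ and $U_j'$ \emph{blocks}.

\begin{lem}\label{lem:plane}
Let $W$ be $W_{\chi,j}$ or $W'_{\chi,j}$. For each $n\ge1$ its characteristic function satisfies $|\varphi(\xi)|\le(1+c_n|\xi|^2)^{-n}$, where $c_n>0$ depends only on $n$. Its density $f$ satisfies $\int_{f>0}|\nabla f|^2/f\ll1$.
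\end{lem}

\begin{proof}
In the Gaussian case this is clear from \eqref{classes}. Otherwise $\varphi(\xi)=\prod_{k\equiv j\,(5)}J_0(\omega_{\chi,k}|\xi|)$. We have $|J_0(x)|\le(1+cx^2)^{-1/4}$ for an absolute $c>0$, and $\prod(1+x_k)\ge1+\sum x_k$ for $x_k\ge0$. Split the product into $4n$ subproducts according to $k\bmod20n$. By \eqref{classes}, each has modulus at most $(1+c_n|\xi|^2)^{-1/4}$. This proves the first claim.

For $0\le\omega\le1$, the derivatives of orders $1$ to $4$ of $J_0(\omega|\xi|)=\EE e^{i\omega\xi\cdot Z}$ are at most $\omega^2(1+|\xi|)$ in modulus. Differentiating $\varphi$ at most four times leaves at least $4n-4$ subproducts untouched in each term. Since $\sum_k\omega_{\chi,k}^2=1$, Leibniz's rule bounds these derivatives of $\varphi$ by $O_n((1+|\xi|)^{6-2n})$.

By Fourier inversion, $f$ and the norm of its Hessian are therefore at most $M(z)=C(1+|z|)^{-4}$ on the unit disc about $z$, with $C$ absolute. We finish with Glaeser's argument~\cite{Gl}. For $0\le h\le1$, Taylor's formula gives
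\[
0\le f(z)-h|\nabla f(z)|+\tfrac12h^2M(z).
\]
The choice $h^2=f(z)/M(z)$ yields $|\nabla f|^2/f\le\frac94M$, and $M$ is integrable.
\end{proof}

For $v\in\R^r$, let $\partial_v$ be the derivative along $v$, and put $|v|_\Delta=(v^T\Delta^{-1}v)^{1/2}$.

\begin{lem}\label{lem:block}
Each block has a smooth density $p$, and $\|\partial_vp\|_{L^1}\ll|v|_\Delta$. Each of its coordinates has density $\ll1$, and each pair of its coordinates has joint density $\ll1/\sigma$.
\end{lem}

\begin{proof}
Write the block as $U=\sum T_\chi W_\chi$. Its characteristic function has modulus at most
\[
\prod_\chi(1+c_n|T_\chi^*\xi|^2)^{-n}\le(1+2c_n\,\xi^T\Delta\xi)^{-n}.
\]
Fourier inversion gives the smoothness of $p$ and the bounds for the marginals.

For the derivative we use the additivity of Fisher information, as in Stam's inequality~\cite{Stam}. Put $z_\chi=\frac12T_\chi^*\Delta^{-1}v$. Then $\sum T_\chi z_\chi=v$ and $\sum|z_\chi|^2=\frac12|v|_\Delta^2$. Let $f_\chi$ be the density of $W_\chi$, and note that $\nabla f_\chi=0$ wherever $f_\chi=0$. For a test function $h$, integration by parts gives
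\[
\EE\,\partial_vh(U)=-\EE\Bigl[h(U)\sum_\chi z_\chi\cdot\frac{\nabla f_\chi}{f_\chi}(W_\chi)\Bigr].
\]
The terms of the sum are independent and centered, with variances $\ll|z_\chi|^2$. So the right side is $\ll\|h\|_\infty|v|_\Delta$.
\end{proof}

\subsection{General explicit formula}

\begin{proof}[Proof of Theorem~\ref{thm:EF}]
Let $h:\R^r\to\R$ be bounded and measurable, or Lipschitz. Put $h_j(y)=\EE\,h(y+\sum_{i<j}U_i'+\sum_{i>j}U_i)$, so that
\[
\EE h(Y)-\EE h(Y')=\sum_{j=1}^5\bigl(\EE h_j(U_j)-\EE h_j(U_j')\bigr).
\]
Suppose that, for $m=3$ or $m=4$, the $h_j$ are of class $C^m$ and
\begin{equation}\label{deriv}
\|\partial_v^mh_j\|_\infty\le D\|v\|_\infty^{m-2}|v|_\Delta^2\qquad(v\in\R^r).
\end{equation}
Replace the summands $\zeta=\omega_{\chi,k}T_\chi Z_{\chi,k}$ of $U_j$ by their Gaussian versions $\zeta'$, one at a time. The moments of $\zeta$ and $\zeta'$ agree up to order three, and $\zeta'$ has the law of $|Z'_{\chi,k}|\zeta$. By Taylor's formula and \eqref{Y}, one replacement costs $O(D\eta^{m-2}\EE|\zeta|_\Delta^2)$. The series converge in $L^2$, and the sum of $\EE|\zeta|_\Delta^2$ over all five blocks is $\EE|Y|_\Delta^2=r$. Therefore
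\begin{equation}\label{lind}
\EE h(Y)-\EE h(Y')\ll Dr\eta^{m-2}.
\end{equation}

Now let $h$ be the indicator function of $\{y:y_i\le x_i\text{ for all }i\}$. Then $h_j(y)=(\Phi*p_1*p_2*p_3)(x-y)$, where $\Phi$ is the distribution function of one block and the $p_i$ are the densities of three others. By Lemma~\ref{lem:block}, the weak derivatives of $\Phi$ satisfy $\|\partial_i\Phi\|_\infty\ll1$, and $\|\partial_i\partial_l\Phi\|_\infty\ll1/\sigma$ for $i\ne l$. Each of the four factors can absorb one derivative, so $h_j$ is of class $C^4$. Putting one derivative on each of $\Phi,p_1,p_2$ gives \eqref{deriv} with $m=3$ and $D\ll r$.

For $m=4$ we split $v$ into parts normal and tangent to each face of the orthant, in the spirit of~\cite{FKLZ}. If $(e_l)$ is the standard basis, then $v=v_i\Delta e_i+\sum_{l\ne i}(v_l-\rho_{il}v_i)e_l$ for each $i$. Hence
\[
\partial_v^2(\Phi*p_1)=\sum_iv_i^2\,\partial_i\Phi*\partial_{\Delta e_i}p_1+\sum_{i\ne l}v_i(v_l-\rho_{il}v_i)\,\partial_i\partial_l\Phi*p_1 .
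\]
Since $|\Delta e_i|_\Delta=1$, this is $O(r^2\|v\|_\infty^2/\sigma)$. Putting the other two derivatives on $p_2$ and $p_3$ gives \eqref{deriv} with $m=4$ and $D\ll r^2/\sigma$. Thus
\begin{equation}\label{kolm}
\sup_{x\in\R^r}\bigl|\PP(Y_i\le x_i\text{ for all }i)-F_r(x;\Delta)\bigr|\ll\min(r^2\eta,\,r^3\eta^2/\sigma).
\end{equation}
It remains to take $x_i=-B(t_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Put $P=\log p$ and $Q=\log q$. For $d\in\{q,p,pq\}$, let $\chi_d$ be the quadratic character of conductor $d$, and let $X_d=X(\chi_d)$. These variables are independent, with mean $-1$ and variance $\asymp\log d$. Let $X'_d$ be their Gaussian versions.

Order $G$ so that $(\chi_q,\chi_p)$ takes the values $(1,1),(-1,1),(1,-1),(-1,-1)$. Then
\[
\bt=2(\chi_q+\chi_{pq},\ \chi_p-\chi_q,\ \chi_q-\chi_{pq}).
\]
This gives the stated sizes of $\eta$ and $\sigma$, and $\delta(\mathcal P_\bt)=\PP(|X_{pq}|<-X_q,\ X_p<X_q)$. Set $g(x)=\PP(|X'_{pq}|<-x)\,\PP(X'_p<x)$. The main term in Theorem~\ref{thm:EF} is $\EE g(X_q')$. By \eqref{kolm} with $r=1$, we have $\delta(\mathcal P_\bt)=\EE g(X_q)+O(1/P)$.

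The function $g$ vanishes for $x\ge0$, and $g''\ll1/P$ for $x<0$. Also $\alpha:=-g'(0^-)\asymp P^{-1/2}$. So $h(x)=g(x)-\alpha|x|/2$ is Lipschitz and $C^1$, with $\|h''\|_\infty\ll1/P$. In dimension one, \eqref{deriv} holds with $m=4$ and $D$ of the order of the second derivative of the test function. After rescaling, \eqref{lind} thus gives $\EE h(X_q)-\EE h(X'_q)\ll1/P$. The error we are estimating is therefore
\begin{equation}\label{err}
\tfrac12\alpha\bigl(\EE|X_q|-\EE|X_q'|\bigr)+O(1/P).
\end{equation}

Let $w=w_{\chi_q}$, and let $\varphi(\xi)=\prod_kJ_0(b_k\xi)$ be the characteristic function of $X_q+1$. Then
\[
\EE|X_q|-\EE|X_q'|=\frac2\pi\int_0^\infty\frac{e^{-w\xi^2/2}-\varphi(\xi)}{\xi^2}\cos\xi\,{\rm d}\xi .
\]
We have $0<J_0(x)\le\exp(-x^2/4-x^4/64)$ for $|x|\le1$, and $\sum b_k^4\gg w$ by Lemma~\ref{lem:w}(1). So the integrand is non-negative on $[0,\frac14]$, and it is $\gg w\xi^2$ on $[0,w^{-1/2}]$. The range $\xi\ge\frac14$ contributes $O(1/w)$, by Lemma~\ref{lem:plane}. For $C$ large, the integral is thus $\gg Q^{-1/2}$, and \eqref{err} is $\gg(PQ)^{-1/2}\asymp\eta^2/\sigma$.
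\end{proof}

\subsection{Special cases}
The first lemma needs no Gaussian behavior. It proves Theorem~B(1).

\begin{lem}\label{lem:two}
Along any sequence of extensions and class functions $t$, we have $\delta(\mathcal P_t)\to\frac12$ if and only if $B(t)\to0$.
\end{lem}

\begin{proof}
By symmetry, $|\delta(\mathcal P_t)-\frac12|=\frac12\PP(|Y|\le|B(t)|)$. This is $\ll|B(t)|$ by Lemma~\ref{lem:block}.

Conversely, let $0<x\le1$. We have $Y=\sum c_k\cos\vartheta_k$, with independent uniform angles and $\sum c_k^2=2$. Group the terms greedily into at most $1+4/x^2$ sums, each of which is a single term or has variance at most $x^2/2$. Each sum lies in $[-x,x]$ with probability at least $x/3$. Given their absolute values, the signs of the sums are independent and uniform. If all the absolute values are at most $x$, some choice of signs keeps the total in $[-x,x]$. Hence $\PP(|Y|\le x)\ge(x/6)^{1+4/x^2}$.
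\end{proof}

For three competitors, attach to $g\in G$ the point $\bv_g=(\sqrt{w_\chi}\,\chi(g))_\chi$ of $\C^{\Irr(G)}$, viewed as a real Euclidean space. Then $V(t_{a,b})=\|\bv_a-\bv_b\|^2$ and $\|\bv_1\|^2=N_2$. For uniform $g\in G$ we have $\EE\bv_g=0$ and $\EE\|\bv_g\|^2=N_0$.

Let $\theta(a,b,c)$ be the angle at $\bv_b$ of the triangle $\bv_a\bv_b\bv_c$. For $\bt=(t_{a,b},t_{b,c})$ we have $\rho_{12}=-\cos\theta(a,b,c)$. Sheppard's formula $F_2(0,0;\Delta)=\frac14+\frac1{2\pi}\arcsin\rho_{12}$, which also underlies the three-way formulas of \cite{LM,BH}, becomes
\begin{equation}\label{shep}
F_2(0,0;\Delta)=\theta(a,b,c)/2\pi .
\end{equation}
Since $F_2$ is Lipschitz uniformly in $\Delta$, Theorem~\ref{thm:EF} gives
\begin{equation}\label{angle}
\delta_L(a,b,c)=\frac{\theta(a,b,c)}{2\pi}+O\bigl(|B(t_{a,b})|+|B(t_{b,c})|+\eta\bigr).
\end{equation}
For an upper bound, the means can be ignored altogether.

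\begin{lem}\label{lem:id}
If $(b,1,c)\in\mathcal A_3(G)$, then
\[
\min\bigl(\delta_L(b,1,c),\delta_L(c,1,b)\bigr)\le\frac{\theta(b,1,c)}{2\pi}+O\bigl((\log d_L)^{-1/6}\bigr).
\]
\end{lem}

\begin{proof}
The two races correspond to $\bt=(t_{b,1},t_{1,c})$ and to $-\bt$. Their main terms are thus $F_2(x;\Delta)$ and $F_2(-x;\Delta)$ for some $x\in\R^2$. Gaussian distribution functions are log-concave~\cite{Pre}, so the smaller of the two is at most \eqref{shep}.

Let $t=t_{b,1}$ or $t_{1,c}$. For $\chi\neq1$ we have $w_\chi\gg\chi(1)\ge|\widehat t(\chi)|/2$, so $V(t)\gg|\widehat t(\chi)|^3$. Hence $|\widehat t(\chi)|/\sqrt{V(t)}\ll V(t)^{-1/6}$. By Lemma~\ref{lem:var}(3), $\eta\ll(\log d_L)^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ab} and Theorem A(2)]
Let $G$ be abelian. Lemma~\ref{lem:var} gives $\eta\ll(\log d_L)^{-1/2}$ in every race. Put $x=u(ab^{-1})$, $y=u(cb^{-1})$ and $z=u(ac^{-1})$. The same lemma gives
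\[
\cos\theta(a,b,c)=\frac{1+x+y-z}{2\sqrt{(1+x)(1+y)}}+o(1).
\]
As $u$ is a probability measure and $a\ne c$, we have $x+y\le1$ and $z\le1$. So the fraction lies between $0$ and $\frac12\sqrt{1+x+y}\le1/\sqrt2$. In particular $\sigma\gg1$ for large $d_L$, which proves the corollary. Theorem~A(2) follows from \eqref{angle} and Lemma~\ref{lem:two}.
\end{proof}

\section{Three-way races in non-abelian extensions}\label{sec:three}

\subsection{A small angle at the identity}
Let $\kappa$ be the largest of $0$ and the numbers $\cos\theta(b,1,c)$ for $(b,1,c)\in\mathcal A_3(G)$. By Lemma~\ref{lem:id}, Theorem~A(1) follows from the next proposition.

\begin{prop}\label{prop:kappa}
Let $L$ be non-abelian, with $d_L\to\infty$. Then $\kappa\ge1/\sqrt2-o(1)$. If $|G|\to\infty$, then $\kappa\ge\frac34-o(1)$.
\end{prop}

Put $\tau=1-\kappa$. For all non-conjugate $b,c$, including the case where one of them is $1$, the law of cosines gives
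\begin{equation}\label{basic}
\|\bv_b-\bv_c\|^2\ge\tau\bigl(\|\bv_1-\bv_b\|^2+\|\bv_1-\bv_c\|^2\bigr).
\end{equation}
We average this in two ways. First take $b,c$ independent and uniform in $G$. Let $\mu|G|$ be the largest class size, so that $\mu\le\frac12$. Then
\begin{equation}\label{avg}
\tau\le\frac{N_0}{(1-\mu)(N_0+N_2)}.
\end{equation}

For the second average, let $J\supset G'$ be a subgroup. Let $\Omega$ be either $G$, or $G\setminus H$ for a subgroup $H\supset J$, and suppose that $\Omega$ consists of $k\ge2$ cosets of $J$. Choose two distinct cosets in $\Omega$ at random, and then $b$ and $c$ uniformly and independently in them. These are never conjugate, and each is uniform in $\Omega$. Put
\[
\alpha_\chi=\tfrac12\EE|\chi(b)-\chi(c)|^2,\qquad\beta_\chi=\EE|\chi(1)-\chi(b)|^2 .
\]
If $J\not\subset\ker\chi$, then $\chi$ has mean zero on every coset of $J$, so
\begin{equation}\label{ab1}
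\alpha_\chi=\EE|\chi(b)|^2,\qquad\beta_\chi=\chi(1)^2+\alpha_\chi .
\end{equation}
If $J\subset\ker\chi$ and $\chi\neq1$, then $\chi$ is linear, and
\begin{equation}\label{ab2}
\alpha_\chi=\frac k{k-1}(1-e_\chi^2),\qquad\beta_\chi=2-2e_\chi .
\end{equation}
Here $e_\chi=\EE\chi(b)$ equals $-1/([G:H]-1)$ if $\Omega=G\setminus H$ and $H\subset\ker\chi$, and $0$ otherwise.

In all cases $\sum w_\chi\beta_\chi\ge N_2$, and \eqref{basic} gives $\tau\sum w_\chi\beta_\chi\le\sum w_\chi\alpha_\chi$. Hence, for fixed $\lambda>0$,
\begin{equation}\label{crit}
\Sigma_\lambda:=\sum_\chi w_\chi(\beta_\chi-\lambda\alpha_\chi)\ge-o(N_2)\quad\Longrightarrow\quad\tau\le\frac1\lambda+o(1).
\end{equation}
The value $\lambda=4$ gives both claims of the proposition. The value $\lambda=\frac72$ gives the first, because $\frac57>1/\sqrt2$.

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Put $n=|G'|$ and $m=[G:G']$. Passing to subsequences, we may assume that the same case below always occurs.

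\smallskip
\emph{Case 1: $m=1$.} If $G$ has no irreducible character of degree $2$, then $N_2\ge9N_0$, and \eqref{avg} gives $\tau\le\frac15$. Otherwise $G$ maps onto a non-trivial perfect finite subgroup of ${\rm SL}_2(\C)$. This must be ${\rm SL}_2(\mathbb F_5)$, whose largest class has $30$ of its $120$ elements. So $\mu\le\frac14$ and $N_2\ge4N_0$, which gives $\tau\le\frac4{15}<\frac27$.

Now let $|G|\to\infty$. As $G$ is perfect, an irreducible representation of degree $2$ is determined by its projectivization, whose image is $A_5$. If $G$ has $j$ normal subgroups with quotient $A_5$, then it maps onto $A_5^j$. So there are $O(\log|G|)$ characters of degree $2$. By \eqref{size} their total weight is $o(N_2)$. Thus $N_0\le(\frac19+o(1))N_2$, and $\tau\le\frac15+o(1)$.

\smallskip
\emph{Case 2: $m\ge2$ and $n\ge13$.} Take $J=G'$, $\Omega=G$ and $\lambda\in\{\frac72,4\}$. For linear $\chi\ne1$ we have $\beta_\chi-\lambda\alpha_\chi=2-\lambda m/(m-1)$. For non-linear $\chi$ we have
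\[
\beta_\chi-\lambda\alpha_\chi=\chi(1)^2+1-\lambda\ge\tfrac12(5-\lambda)\chi(1).
\]
By Lemma~\ref{lem:var}(2) with $M=1$, the criterion \eqref{crit} is met when
\begin{equation}\label{large}
\tfrac12(5-\lambda)\bigl(\min(n,13)-1\bigr)\ge\frac{\lambda m}{m-1}-2 .
\end{equation}
For $n\ge13$ this holds with $\lambda=4$.

For later use, note that \eqref{large} holds with $\lambda=\frac72$ whenever $m\geq2$ and $n\ge8$. It also holds with $\lambda=\frac72$ when $n=6$. Indeed, no group of order $12$ has a derived subgroup of order $6$, so $m\ge3$ in that case.

\smallskip
\emph{Case 3: $2\le n\le12$.} We use a variant of the standard analysis of minimal non-abelian quotients \cite[Lemma 12.3]{Is}. Choose $M\subsetneq G'$ normal in $G$ and maximal with this property. Put $\overline G=G/M$ and $\overline n=|\overline G'|$. As $G'$ is solvable, $\overline G'$ is an elementary abelian minimal normal subgroup. Let $\overline H$ be the center of $\overline G$ if $\overline G'$ is central, and the centralizer of $\overline G'$ otherwise. Its preimage $H$ contains $G'$. Put $h=[G:H]\ge2$.

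For $g\in\overline G\setminus\overline H$, the coset $g\overline G'$ is a single conjugacy class. Indeed, if $\overline G'$ is central, it has prime order, and $x\mapsto[g,x]$ is a non-trivial homomorphism from $\overline G$ to it. If $\overline G'$ is not central, the fixed points of $g$ in $\overline G'$ form a proper subgroup, which is normal in $\overline G$ because $\overline G/\overline H$ is abelian. This subgroup is therefore trivial, and $x\mapsto[g,x]$ permutes $\overline G'$.

Non-linear characters have mean zero on the cosets of the derived subgroup. Hence those of $\overline G$ vanish outside $\overline H$. Since they have norm $1$, they also satisfy $\chi(1)^2\ge h$.

Take $\Omega=G\setminus H$ and $\lambda\le4$. For every $\chi$, the mean of $|\chi|^2$ is $1$ on $G$ and at least $1$ on $H$, so it is at most $1$ on $\Omega$. By \eqref{ab1}, every non-linear $\chi$ has $\beta_\chi-\lambda\alpha_\chi\ge0$. Those of $\overline G$ have $\beta_\chi-\lambda\alpha_\chi=\chi(1)^2$. Let $d=2$ if $\overline G$ has an irreducible character of degree $2$, and $d=3$ otherwise. Lemma~\ref{lem:var}(2) gives
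\begin{equation}\label{D}
\Sigma_\lambda\ge\sum_{\chi(1)=1}w_\chi(D+\beta_\chi-\lambda\alpha_\chi)-o(N_2),\qquad D:=d(\overline n-1)\ge2 .
\end{equation}

\emph{Case 3a: $h\ge3$.} Take $J=H$, so that $k=h-1$. For linear $\chi\ne1$, \eqref{ab1} and \eqref{ab2} give $\beta_\chi=2\alpha_\chi$. Moreover $\alpha_\chi=h/(h-1)$ if $H\subset\ker\chi$, and $\alpha_\chi=1$ otherwise. If $D\ge3$, all terms of the sum in \eqref{D} are non-negative for $\lambda=4$.

If $D=2$, then $\overline n=d=2$. So $\overline G'$ is central, whence $h\ge4$, and $h\le d^2$ forces $h=4$. All terms are then non-negative for $\lambda=\frac72$. For $\lambda=4$, only the three non-trivial characters of $G/H$ give negative terms. By \eqref{size} these are $O(N_2/|G|)$, which is acceptable when $|G|\to\infty$.

\emph{Case 3b: $h=2$.} A center cannot have index $2$. So $G/H$ acts non-trivially and irreducibly on $\overline G'$. Therefore $\overline n$ is an odd prime, the action is by inversion, and $D\ge4$. If $m\ge6$, take $J=G'$, so that $k=m/2\ge3$. For linear $\chi\ne1$, \eqref{ab2} gives $\alpha_\chi\le\frac32$ and $\beta_\chi\ge2$. So \eqref{D} applies with $\lambda=4$.

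There remains the case $m\le4$. Then $|G|\le48$, so only the first claim is at stake. By the remark after \eqref{large}, we may assume that $n\le7$ and $n\ne6$. Thus $n=\overline n$ and $M=1$.

Fix $b\notin H$, and let $c$ be uniform in $G'\setminus\{1\}$. A non-linear $\chi$ has $\chi(b)=0$. By Clifford's theorem it also has $\chi(c)=\chi(1)\Re\phi(c)$, for a non-trivial character $\phi$ of $G'$. With $K=N_2-\Nab$ we obtain
\begin{gather*}
\EE\langle\bv_1-\bv_b,\bv_1-\bv_c\rangle=\frac n{n-1}K,\qquad
\EE\|\bv_1-\bv_c\|^2=\frac{3n}{2(n-1)}K,\\
\|\bv_1-\bv_b\|^2\le K+4\Nab .
\end{gather*}
Lemma~\ref{lem:var}(2) gives $K\ge2(n-1)\Nab-o(N_2)$. Hence $K\asymp N_2$ and $K+4\Nab\le(\frac{n+1}{n-1}+o(1))K$. By the Cauchy--Schwarz inequality,
\[
\kappa^2\ge\frac{\bigl(\EE\langle\bv_1-\bv_b,\bv_1-\bv_c\rangle\bigr)^2}{\|\bv_1-\bv_b\|^2\,\EE\|\bv_1-\bv_c\|^2}\ge\frac{2n}{3(n+1)}-o(1)\ge\frac12-o(1).\qedhere
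\]
\end{proof}

\subsection{Extremal families}\label{sec:examples}
In this subsection we also assume that $\zeta_L(\frac12)\ne0$. This is part of the hypothesis LI of~\cite{FJ}, since the groups below have no symplectic irreducible characters. In each example the group is first kept fixed while all the variances tend to infinity. The means stay bounded, so $\delta_L=\theta/2\pi+o(1)$ by \eqref{angle}.

\smallskip
(1) \emph{Dihedral fields.} Fix an odd prime $n$. Infinitely many imaginary quadratic fields $F$ have class number divisible by $n$~\cite{AC}. Let $L/F$ be unramified and cyclic of degree $n$. Then $G$ is dihedral of order $2n$, and $A(\chi)=d_F$ for all $\chi\ne1$. By Lemma~\ref{lem:w}(2),
\[
V(t_{a,b})\sim\bigl(|C_G(a)|+|C_G(b)|\bigr)\log d_F\qquad(d_F\to\infty).
\]
The centralizers have order $2n$, $n$ or $2$, and the first and last values occur for one class each. The smallest angle is at the identity, in a triangle with a rotation and a reflection. Therefore
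\[
\dmin(L)\longrightarrow\frac1{2\pi}\arccos\sqrt{\frac{2n}{3(n+1)}} .
\]
For $n=3$ the limit is $\frac18$. For every $n$ it exceeds $0.09$, so the second alternative in Theorem~C is needed.

\smallskip
(2) \emph{Large degree.} Fix a Galois field $F$ whose group is dihedral of order $8$. For an odd prime $n$ and a large prime $p\equiv1\pmod n$, let $L$ be the compositum of $F$ with the subfield of degree $n$ of $\Q(\zeta_p)$. The characters of $G$ are the products $\psi\otimes\phi$, with $\phi$ a character of $\Z/n\Z$. We have $\log A(\psi\otimes\phi)=\mathbf 1_{\phi\ne1}\,\psi(1)\log p+O(1)$. As $p\to\infty$,
\[
\frac{\langle\bv_{(g,a)},\bv_{(g',a')}\rangle}{4n\log p}\longrightarrow\Bigl(\mathbf 1_{a=a'}-\frac1n\Bigr)\cdot\frac14\sum_\psi\psi(1)\psi(g)\psi(g').
\]
The last factor is $3$ if $g=g'$ is central, and $-1$ if $g\ne g'$ are both central. It is $1$ if $g,g'$ are conjugate and non-central, and $0$ otherwise.

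Now let $n\to\infty$. The normalized squared distances tend to $2$ between non-central classes, to $4$ between a central and a non-central class, and to $6$ or $8$ between central classes. The smallest angle occurs in the triangle with squared sides $4,4,2$, and equals $\arccos\frac34$. So $\dmin(L)\to\frac1{2\pi}\arccos\frac34$ if $p$ grows fast enough with $n$.

\smallskip
(3) \emph{Abelian fields.} Let $F\ne\Q$ be any fixed abelian field, and let $L=F(\sqrt p)$ with $p\to\infty$. Let $x$ generate ${\rm Gal}(L/F)$. By \eqref{cond}, $u(x)\to1$. For $b\notin\{1,x\}$, Lemma~\ref{lem:var}(1) shows that the angles of $\bv_1\bv_x\bv_b$ tend to $\frac\pi4,\frac\pi4,\frac\pi2$. Both endpoints in Theorem~A(2) are thus attained, in arbitrarily large degree.

\section{Uniform and pointwise moderacy}\label{sec:mod}

A density for $r'<r$ competitors is a sum of $r!/r'!$ densities for $r$ competitors, because ties have probability zero. Hence, as in \cite[\S\,5.3]{BH}, $r$-moderacy implies $r'$-moderacy in either sense. The abelian steps below follow the same lines as \cite[\S\S\,5--6]{BH}, with central zeros now allowed.

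\subsection{Uniform moderacy}

\begin{proof}[Proof of Theorem B(2)]
Since $\frac18<\frac16$, Theorem~A shows that (i) is necessary. So let $G=G_n$ be abelian. By \eqref{model}, $E(t_{a,b})=e(b)-e(a)$, where
\[
e(g)=\sum_{\chi\ne1}(\mathbf 1_{\chi^2=1}+2m_\chi)\chi(g).
\]
The function $e$ is real and has mean zero, and $|e(g)|\le e(1)=r(G)-1+2\,\ord_{s=1/2}\,\zeta_L(s)$. By Lemma~\ref{lem:var}(1), $\max|B(t_{a,b})|\asymp e(1)/\sqrt{\log d_L}$. So (ii) is equivalent to uniform $2$-moderacy, by Lemma~\ref{lem:two}.

Assume (ii). Condition (iii) says that $u(a)-u(b)\to0$ uniformly for $a,b\ne1$. If the family is uniformly $3$-moderate, \eqref{angle} shows that the triangles $\bv_1\bv_a\bv_b$ are asymptotically equilateral. Then $V(t_{1,a})\sim V(t_{1,b})$, which gives (iii).

Conversely, (iii) makes all the $V(t_{a,b})$ asymptotically equal. By polarization, the matrix $\Delta$ of any $r$-way race then tends to the correlation matrix of the successive differences of $r$ independent standard Gaussians. All orderings of these are equally likely. Theorem~\ref{thm:EF} now gives $\delta_L\to1/r!$ uniformly.
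\end{proof}

\subsection{Pointwise moderacy}

\begin{proof}[Proof of Theorem B(3)]
Assume (i) and (ii), and fix $n_0$. Suppose that $a,b\in G_n$ have distinct images in $G_{n_0}$. By \eqref{cond} and Lemma~\ref{lem:var}(1),
\[
u(ab^{-1})\le\log\rd_{L_{n_0}}/\log\rd_{L_n}\longrightarrow0 .
\]
The last step of the previous proof therefore applies to all lifts.

Conversely, let the family be pointwise $r$-moderate, and suppose that some $G_{n_0}$ is non-abelian. In the rest of this proof, implied constants may depend on $L_{n_0}$. For a class $C$ of $G_{n_0}$, let $f(C)$ be the mean of $\|\bv_g\|^2$ over its preimage in $G_n$. The mean of $f$ over $G_{n_0}$ is $N_0$.

Let $C_1,C_2$ be the two non-trivial classes with the smallest values $f(C_1)\le f(C_2)$. The identity has mass at most $\frac16$, and $C_1$ has mass at most $\frac12$. Hence $N_0\ge\frac12f(C_1)+\frac13f(C_2)$, and so $f(C_1)+f(C_2)\le3N_0$. Also, by Lemma~\ref{lem:var}(2),
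\[
N_2-2N_0\ge\sum_{\chi(1)>1}\chi(1)w_\chi-\Nab\ge-o(N_2).
\]
Let $b,c$ be independent and uniform in the preimages of $C_1,C_2$. Only characters of $G_{n_0}$ contribute to $\EE\bv_b$ and $\EE\bv_c$. Therefore
\begin{align*}
2\,\EE\langle\bv_1-\bv_b,\bv_1-\bv_c\rangle&=2N_2+O(1),\\
\EE\bigl(\|\bv_1-\bv_b\|^2+\|\bv_1-\bv_c\|^2\bigr)&\le2N_2+3N_0+O(1)\le(\tfrac72+o(1))N_2 .
\end{align*}
So some lifts satisfy $\cos\theta(b,1,c)\ge\frac47-o(1)$. As $\frac47>\frac12$, Lemma~\ref{lem:id} contradicts pointwise $3$-moderacy. This proves (i).

Finally, fix $a_0\ne1$ in $G_{1}$. The mean of $e$ over the lifts of $a_0$ to $G_n$ does not depend on $n$. So some lift $a$ has $|E(t_{1,a})|\ge e(1)-O(1)$. Pointwise $2$-moderacy and Lemma~\ref{lem:two} now give (ii).
\end{proof}

\begin{rk}
For abelian towers, uniform $2$-moderacy implies pointwise $r$-moderacy \cite[Theorem B]{BH}. This fails in general. Compose the field $F$ of \S\,\ref{sec:examples}(2) with the layers of the cyclotomic $\Z_3$-extension of $\Q$. If there are no central zeros, the means $E(t_{a,b})$ are bounded, while $V(t_{a,b})\gg|C_G(a)|\to\infty$. The tower is uniformly $2$-moderate but violates (i).
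\end{rk}

\section{Extreme values of three-way densities}\label{sec:extreme}

\begin{proof}[Proof of Theorem C]
All constants may depend on $\ve$. We may assume that $d_L$ is large, since otherwise $|G|$ is bounded. By Lemma~\ref{lem:id}, all the angles $\theta(b,1,c)$ are at least $\pi\ve$. Thus $\tau\gg1$, and \eqref{avg} gives $N_2\ll N_0$.

We first show that the character degrees are bounded. Choose $D\ll1$ with $N_2/D^2\le N_0/2$, and let $R$ be the sum of the irreducible characters of degree at most $D$. These carry at least half of $N_0$, so $\ell(R)\gg N_2$.

Let $\chi$ be irreducible, and let $\psi$ be an irreducible constituent of $\chi R$. Its multiplicity is at most $\chi(1)\psi(1)$, because $R$ is contained in the regular character. Also $\chi(1)\le D\psi(1)$, because $\chi$ occurs in the product of $\psi$ with a character of degree at most $D$. Hence
\begin{equation}\label{tensor}
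\ell(\chi R)\le D\sum_{\psi\in\Irr(G)}\psi(1)^2\ell(\psi)\ll N_2\qquad(\chi\in\Irr(G)).
\end{equation}

For any character $\psi$, put $q(\psi)=\ell(\psi)/\psi(1)$. By \eqref{cond}, $q(\psi)=1+\frac12\log\rd_L\cdot\EE|1-z|^2$, where $z$ is a random eigenvalue in $\psi$ of an element with law $u$. For $|z|=1$ we have $|1-z'|^2\le2|1-z|^2+2|1-zz'|^2$. It follows that $q(R)\le2q(\psi)+2q(\psi R)$.

Given $\chi$, choose an irreducible constituent $\psi$ of $\chi R$ with $q(\psi)\le q(\chi R)$. Multiplying the last inequality by $R(1)$ and using \eqref{tensor} twice, we find
\[
N_2\ll\ell(R)\le\frac{2\ell(\chi R)}{\chi(1)}+\frac{2\ell(\psi R)}{\psi(1)}\ll\frac{N_2}{\chi(1)} .
\]
Thus $\chi(1)\ll1$.

By \eqref{size} and orthogonality, we now have $\|\bv_g\|^2\ll N_2|C_G(g)|/|G|$, whereas $\|\bv_1\|^2=N_2$. Two very large classes would therefore subtend an angle smaller than $\pi\ve$ at $\bv_1$. So there is an $S\ll1$ such that at most one class has more than $S$ elements.

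Suppose that a class $C$ has more than $S^2$ elements. The class size of a product is at most the product of the class sizes. Hence $H=G\setminus C$ is closed under multiplication, and is a proper subgroup. This forces $|C|=|G|/2$. Every element outside $H$ thus has a centralizer of order $2$, and is an involution. For $g\notin H$ and $x\in H$, the relation $(gx)^2=1$ shows that $g$ inverts $H$. So $H$ is abelian. It has odd order, because $g$ centralizes no non-trivial element of it.

Otherwise all classes have at most $S^2$ elements. By a theorem of Isaacs and Passman, a finite group with bounded character degrees has an abelian subgroup of bounded index \cite[Theorem 12.23]{Is}. Intersect this subgroup with the centralizers of a set of its coset representatives. The result is central and has bounded index.
\end{proof}

\begin{rk}
If $|G|$ is odd and $\zeta_L(\frac12)\ne0$, then $E(t_{a,b})=0$, so every two-way density equals $\frac12$. Yet $\dmin(L)\to0$ as soon as $[G:Z(G)]\to\infty$, for instance for non-abelian groups of order $p^3$ with $p\to\infty$. So the contrast between three and four competitors found in \cite[Theorem D]{BH} does not extend to general Galois groups.
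\end{rk}

\begin{thebibliography}{99}
\bibitem{AC} N. C. Ankeny and S. Chowla, \emph{On the divisibility of the class number of quadratic fields}, Pacific J. Math. \textbf{5} (1955), 321--324.
\bibitem{Bail} A. Bailleul, \emph{Chebyshev's bias in dihedral and generalized quaternion Galois groups}, Algebra Number Theory \textbf{15} (2021), 999--1041.
\bibitem{BH} A. Bailleul and M. Hayani, \emph{Prime ideal races with several competitors}, arXiv:2508.04087 (2025).
\bibitem{CCKK} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike, \emph{Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions}, arXiv:2611.21474 (2026).
\bibitem{FKLZ} X. Fang, Y. Koike, S.-H. Liu and Y.-K. Zhao, \emph{High-dimensional central limit theorems by Stein's method in the degenerate case}, arXiv:2305.17365 (2023).
\bibitem{FJ} D. Fiorilli and F. Jouve, \emph{Distribution of Frobenius elements in families of Galois extensions}, J. Inst. Math. Jussieu \textbf{23} (2024), 1169--1258.
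\bibitem{FiM} D. Fiorilli and G. Martin, \emph{Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities}, J. Reine Angew. Math. \textbf{676} (2013), 121--212.
\bibitem{Gl} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.
\bibitem{Hay} M. Hayani, \emph{On the role of higher roots in prime ideal races}, arXiv:2607.23150 (2026).
\bibitem{Is} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.
\bibitem{Lam} Y. Lamzouri, \emph{Prime number races with three or more competitors}, Math. Ann. \textbf{356} (2013), 1117--1162.
\bibitem{LM} J. Lin and G. Martin, \emph{Densities in certain three-way prime number races}, Canad. J. Math. \textbf{74} (2022), 232--265.
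\bibitem{Ng} N. Ng, \emph{Limiting distributions and zeros of Artin $L$-functions}, PhD thesis, University of British Columbia, 2000.
\bibitem{Pre} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.
\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.
\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.
\bibitem{Stam} A. J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control \textbf{2} (1959), 101--112.
\end{thebibliography}
\end{document}
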